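# A Maximin Optimal Online Contention Resolution Scheme for Divisible Items

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best possible guarantee of capped online contention resolution for a divisible item is determined. Oliveira, Singh, and Singla introduced this rounding problem and placed the guarantee between $2/3$ and $3/4$. We show that it equals one minus an optimal stopping index of the Dickman process, and that it lies in $[0.705,\,0.7122]$. The same constant is the exact integrality gap of the online concave relaxation for welfare maximization with divisible items, and it can be approached in polynomial time. The proof rests on a characterization of all expected allocations that an online scheme can deliver, in terms of sets of players selected adaptively in reverse order of arrival.

## I. Introduction

Many algorithms for Bayesian online allocation first solve a convex relaxation and then round its solution as the players arrive. The rounding step is known as online contention resolution [1]. Its quality is measured by the selectability, the fraction of the relaxed allocation that every player keeps in expectation. For indivisible units and the ex ante relaxation, the problem is well understood. Alaei [2] gave a threshold scheme for $k$ identical units, and Jiang, Ma, and Zhang [3] proved that a tuned version is optimal, with Poisson requests as the worst case. Fractional demands have also been studied (see, e.g., [4], [5]). When the benchmark is the optimal online policy, the relaxation can be strengthened by a constraint reflecting the independence of a player's type from earlier allocations [6], [7]. Less is known about optimal rounding of this stronger relaxation.

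Oliveira, Singh, and Singla [8] recently considered divisible items and concave valuations with diminishing returns. They reduced the rounding of the online relaxation, for any number of items, to a single-item problem in which no player may receive more than the relaxation prescribes. For this *capped* problem they constructed a $2/3$-selectable scheme, and they bounded the integrality gap by $3/4$. They also reported computations suggesting that their method is limited to about $0.69$ and that the upper bound can be lowered to $0.71$. The optimal selectability and the integrality gap were left undetermined.

In this work we determine both. There are two difficulties. First, an optimal scheme depends on the whole distribution of the remaining supply. We show that the shortfall function of this distribution obeys the Bellman equation of a selection problem that runs backward through the players. This gives an exact formula for the selectability of each instance. Second, the adversary controls both the sizes and the probabilities of the demands, and the permitted size shrinks over time. We dominate all instances at once by the value function of a single optimal stopping problem. The resulting constant is specified by a variational formula. We do not have a closed form for it, but we prove that it equals $0.71$ to two decimal places.

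Several ingredients come from earlier work. Our scheme is a divisible counterpart of the threshold scheme in [2], [3]. The feasibility criterion is an online analogue of Border's theorem [9], and the formula for selectability parallels the relation between offline contention resolution and the correlation gap [10]. Replacing a bounded random variable by a two-point one inside a convexity-preserving induction is a known device, used for power control in [11], [12]. The reduction from many items to one is due to [8], and our hard instances are a variant of a family proposed there.

Sec. II states the problem and the main theorem. Sec. III solves each instance, identifies the least favorable instances, and evaluates the constant. Sec. IV concludes. The appendices contain the proofs of the propositions and the auxiliary results.

We write $x^+=\max\{x,0\}$, $x\wedge y=\min\{x,y\}$, and $H_n=\sum_{j\le n}1/j$. Logarithms are natural, and $c:=e^{-\gamma}=0.561459\ldots$, where $\gamma$ is Euler's constant.

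## II. Problem Formulation and Main Results

One unit of a divisible item is shared among players $1,\dots,n$, who arrive in this order. On arrival, player $i$ reveals a type $K_i$, which determines a demand $X_i\ge0$. The types are independent and have finite supports. An *instance* $I$ consists of the type distributions and the demand of each type, and is known in advance. We assume that not all demands are zero.

**Definition 1.** A *(capped) scheme* is a sequence of allocations $A_1,\dots,A_n$ satisfying
$$0\le A_i\le X_i,\qquad \sum_{i=1}^nA_i\le1,$$
where $A_i$ is a function of $K_1,\dots,K_i$ and of a random seed independent of the types. It is *$\alpha$-selectable* if $\mathbb E[A_i\mid K_i]\ge\alpha X_i$ for all $i$. The supremum of the achievable $\alpha$ is denoted by $\alpha(I)$.

**Definition 2.** Let $\lambda_i:=1-\sum_{j<i}\mathbb EX_j$. An instance is *online feasible* if $X_i\le\lambda_i$ almost surely for all $i$. The *optimal selectability* is
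$$\alpha^*:=\inf\{\alpha(I): I\text{ is online feasible}\}.$$

These notions, taken from [8], arise from the following welfare problem. There are $m$ divisible items, each with unit supply. The type $K_i$ determines a valuation $v_i:[0,1]^m\to[0,\infty)$ that is nondecreasing, concave, and zero at the origin. The valuation is also DR-submodular, meaning that
$$v_i(x+z)-v_i(x)\ge v_i(x'+z)-v_i(x')$$
whenever $x\le x'$, $z\ge0$, and all arguments are in $[0,1]^m$.

Let $\mathrm{OPT}$ be the largest expected total value achievable by an online policy. The *online concave relaxation* is
$$\mathrm{CP}:=\max\sum_{i=1}^n\mathbb E\,v_i(X_{i1},\dots,X_{im}),$$
where $X_{i\ell}$ is a function of $K_i$ and the demands $(X_{i\ell})_{i\le n}$ are online feasible for each item $\ell$. The mean allocations of an online policy, conditional on each player's own type, satisfy these constraints. Hence $\mathrm{OPT}\le\mathrm{CP}$ by Jensen's inequality [8]. The *integrality gap* is the infimum of $\mathrm{OPT}/\mathrm{CP}$ over all instances with $\mathrm{CP}>0$.

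**Definition 3.** Consider a Poisson process on $(0,1]$ with intensity $dx/x$. The *Dickman process* $(D_y)_{0\le y\le1}$ is given by the sum $D_y$ of the points in $(0,y]$. For a stopping time $T$ of this process with values in $[0,1]$, let
$$N(T):=\mathbb E\big[(D_1-1)^+\,1\{T=1\}\big].$$
The *index* of the process is
$$\beta^*:=\sup_{T:\ \mathbb ET>0}\frac{N(T)}{\mathbb ET}.$$

Like a Gittins index [13], $\beta^*$ is a maximal expected reward per unit of expected time. Since $D_y-y$ is a martingale, $N(T)\le\mathbb ED_T=\mathbb ET$, and so $\beta^*\in[0,1]$.

Our results are collected in the following statement.

**Theorem 4** (Theorems 11, 12, 13, and 15 and Proposition 8). *The optimal selectability is*
$$\alpha^*=1-\beta^*,\qquad\text{and}\qquad 0.705\le\alpha^*\le0.7122.$$
*For every $m\ge1$, the integrality gap of the online concave relaxation equals $\alpha^*$. Moreover, any rational feasible solution of the relaxation can be rounded online, in time polynomial in its size and $1/\varepsilon$, so that a fraction $\alpha^*-\varepsilon$ of its value is preserved.*

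## III. A Maximin Theory of Capped Online Contention Resolution

The argument has two steps:

1. Express $\alpha(I)$ through a selection problem in reverse time, and construct a scheme that attains it.
2. Show that stopping the Dickman process dominates this selection problem on every online feasible instance, and that it is the limit of a sequence of such instances.

### A. Reverse Selections and an Optimal Scheme for Each Instance

Online feasibility is not assumed in this subsection.

**Definition 5.** A *promise* is a sequence $Q_1,\dots,Q_n$ in which $Q_i\in[0,X_i]$ is a function of $K_i$. It is *implementable* if some scheme satisfies $\mathbb E[A_i\mid K_i]=Q_i$ for all $i$. A *reverse selection* is a random set $S\subseteq\{1,\dots,n\}$ such that $1\{i\in S\}$ is a function of $K_i,\dots,K_n$ for each $i$. We write $X_S:=\sum_{i\in S}X_i$.

Given a promise, define functions on $\mathbb R$ by $W_0(d):=(d-1)^+$ and
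$$W_i(d):=\mathbb E\max\big\{W_{i-1}(d),\ W_{i-1}(d+X_i)-(X_i-Q_i)\big\}.\tag{1}$$
By induction, each $W_i$ is nonnegative, nondecreasing, and convex.

**Theorem 6.** *The following are equivalent:*

1. *The promise is implementable.*
2. *Every reverse selection $S$ satisfies*
$$\mathbb E(X_S-1)^+\le\mathbb E\sum_{i\in S}(X_i-Q_i).\tag{2}$$
3. $W_n(0)=0$.

*Proof.* 1) $\Rightarrow$ 2). Every scheme satisfies $\sum_{i\in S}(X_i-A_i)\ge(X_S-1)^+$. Given $K_i$, the allocation $A_i$ depends on earlier types and the seed, while $1\{i\in S\}$ depends on later types. Thus $\mathbb E[A_i1\{i\in S\}]=\mathbb E[Q_i1\{i\in S\}]$, and (2) follows.

2) $\Rightarrow$ 3). Examine the players in the order $n,\dots,1$. When player $i$ is examined, let $d$ be the total demand selected so far. Select $i$ if the second term of the maximum in (1) is the larger. Unrolling (1) for this reverse selection gives
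$$W_n(0)=\mathbb E\Big[(X_S-1)^+-\sum_{i\in S}(X_i-Q_i)\Big]\le0.$$

3) $\Rightarrow$ 1). We construct a *reserve scheme*. Let $R_0=1$ and
$$A_i=X_i\wedge(R_{i-1}-\theta_i)^+,\qquad R_i=R_{i-1}-A_i.\tag{3}$$
The reserve $\theta_i\in\mathbb R$ is a function of $K_i$, chosen so that $\mathbb E[A_i\mid K_i]=Q_i$. For the moment, the stock $R_i$ is allowed to become negative.

The variable $R_{i-1}$ has finite support and is independent of $K_i$. Applying Lemma 16 to each type shows that $\theta_i$ exists and, by induction, that
$$\mathbb E(d-R_i)^+=W_i(d)\qquad\text{for all }d\in\mathbb R.$$
Hence $W_n(0)=0$ forces $R_n\ge0$ almost surely. So (3) respects the supply and implements the promise. ∎

**Corollary 7.** *For every instance,*
$$\alpha(I)=\min_S\frac{\mathbb E(X_S\wedge1)}{\mathbb EX_S},$$
*where $S$ ranges over the reverse selections with $\mathbb EX_S>0$. A reserve scheme attains $\alpha(I)$.*

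*Proof.* Decreasing a promise preserves (2). Hence an $\alpha$-selectable scheme exists if and only if $Q_i=\alpha X_i$ satisfies (2). For this promise, (2) reads $\mathbb E(X_S\wedge1)\ge\alpha\,\mathbb EX_S$. ∎

The stock in (3) can take exponentially many values. Rounding it to a grid removes this difficulty.

**Proposition 8.** *For a rational instance $I$ and $\varepsilon>0$, an $(\alpha(I)-\varepsilon)$-selectable scheme can be computed and run in time polynomial in the size of $I$ and $1/\varepsilon$.*

The proof is given in Appendix A.

**Remark 9.** Theorem 6 also applies to the ex ante relaxation. Suppose that $X_i\le1/k$ for an integer $k$ and that $\sum_i\mathbb EX_i\le1$. For $Q_i=\alpha X_i$, the maximum in (1) is convex in $X_i$. Replacing each demand by a $\{0,1/k\}$-valued one with the same mean can therefore only increase $W_n(0)$. Consequently, the tight $k$-unit guarantee of [3] remains valid for arbitrary fractional demands of at most one unit.

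### B. The Least Favorable Demands

Fix $\beta\in[0,1]$. For $d\ge0$ and $y\in[0,1]$, let
$$w(d,y):=\sup_T\mathbb E\big[(d+D_1-D_y-1)^+\,1\{T=1\}-\beta(T-y)\big].\tag{4}$$
Here $T$ ranges over the stopping times of $(D_t-D_y)_{t\ge y}$ with values in $[y,1]$. By Definition 3,
$$w(0,0)=0\quad\text{if }\beta\ge\beta^*.\tag{5}$$
We also define
$$\Gamma(d,y):=w(d+y,y)-\beta y.$$
This is the net value of selecting a demand of the largest size permitted when $\lambda_i=y$.

**Proposition 10.** *The functions $w$ and $\Gamma$ have the following properties:*

1. *$w(\cdot,y)$ is nonnegative, nondecreasing, convex, and $1$-Lipschitz, and $w(d,1)=(d-1)^+$.*
2. *$\Gamma(d,\cdot)$ is nonincreasing.*
3. *$w(d,y)\le\Gamma(d,y)^+$ for $y>0$.*
4. *If $0\le y'\le y$ and $y>0$, then*
$$w(d,y')\ge\frac{y'}{y}\,w(d,y)+\Big(1-\frac{y'}{y}\Big)\Gamma(d,y)^+.$$

*In particular, by 3) and 4), $w(d,\cdot)$ is nonincreasing.*

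The proof is given in Appendix A. A reverse selection may skip a player and then continue, whereas a stopping rule cannot. Property 3) ensures that this extra freedom does not help in the worst case.

**Theorem 11.** *Every online feasible instance satisfies $\alpha(I)\ge1-\beta^*$.*

*Proof.* Take $\beta=\beta^*$ and $Q_i=(1-\beta)X_i$. We show by induction that
$$W_i(d)\le w(d,\lambda_{i+1})\qquad\text{for all }d\ge0.$$
For $i=0$ there is equality.

Let $y=\lambda_i$ and $y'=\lambda_{i+1}$, so that $X_i\in[0,y]$ and $\mathbb EX_i=y-y'$. If $y=0$, then $W_i=W_{i-1}$ and the claim carries over. Otherwise, consider the convex function
$$f(x):=\max\{w(d,y),\ w(d+x,y)-\beta x\},\qquad 0\le x\le y.$$
We have $f(0)=w(d,y)$, and $f(y)\le\Gamma(d,y)^+$ by Property 3). The induction hypothesis, the chord bound for $f$, and Property 4) give
$$W_i(d)\le\mathbb Ef(X_i)\le\frac{y'}{y}f(0)+\Big(1-\frac{y'}{y}\Big)f(y)\le w(d,y').$$

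It follows that $W_n(0)\le w(0,\lambda_{n+1})\le w(0,0)=0$ by (5). Theorem 6 completes the proof. ∎

For the converse, let $I_n$ be the instance whose players are labeled $j=n,n-1,\dots,1$ in order of arrival, with
$$X_j=\begin{cases}j/n,&\text{with probability }1/j,\\ 0,&\text{otherwise.}\end{cases}$$
Each demand has mean $1/n$, so the bound in Definition 2 equals $j/n$ when player $j$ arrives. Thus $I_n$ is online feasible.

**Theorem 12.** *We have $\lim_{n\to\infty}\alpha(I_n)=1-\beta^*$, and hence $\alpha^*=1-\beta^*$. Moreover, for every $\varepsilon>0$ there is a single-item welfare instance with $\mathrm{OPT}\le(1-\beta^*+\varepsilon)\,\mathrm{CP}$.*

*Proof.* Fix a stopping time $T$ with $\mathbb ET>0$, and let
$$u_j:=\mathbb P\Big(T>\frac{j-1}{n}\Big),\qquad U_n:=\sum_{j=1}^nu_j\,\mathbb EX_j=\frac{\mathbb E\lceil nT\rceil}{n}.$$
Then $U_n\to\mathbb ET$.

Let $Z_j:=D_{j/n}-D_{(j-1)/n}$. These variables are independent and $\mathbb P(Z_j>0)=1/j$. We may therefore realize the demands as $X_j=(j/n)\,1\{Z_j>0\}$, with the seed independent of the Dickman process. The variables $X_j$ and $Z_j$ have equal means, and $Z_j>0$ implies $Z_j>(j-1)/n$. Hence
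$$\mathbb E(Z_j-X_j)^+=\mathbb E(X_j-Z_j)^+\le\frac1{jn}.\tag{6}$$

Consider any scheme. The allocation $A_j$ depends only on $Z_j,\dots,Z_n$ and the seed, so it is independent of the event $\{T>(j-1)/n\}$. All these events occur when $T=1$. Using (6), we obtain
$$
\begin{aligned}
\sum_ju_j\,\mathbb E(X_j-A_j)
&=\mathbb E\sum_j1\{T>(j-1)/n\}\,(X_j-A_j)\\
&\ge\mathbb E\Big[\Big(\sum_jX_j-1\Big)^+1\{T=1\}\Big]
\ \ge\ N(T)-\frac{H_n}{n}.
\end{aligned}
$$
Therefore every scheme satisfies
$$\frac{\sum_ju_j\,\mathbb EA_j}{U_n}\le1-\frac{N(T)-H_n/n}{U_n}.\tag{7}$$
The left side is at least $\alpha$ for an $\alpha$-selectable scheme, and the right side tends to $1-N(T)/\mathbb ET$. Optimizing over $T$ and applying Theorem 11 proves the first claim.

Now give player $j$ the valuation $v_j(z)=u_j\,(z\wedge X_j)$. Then $\mathrm{CP}\ge U_n$. Truncating the allocations of an online policy at $X_j$ produces a scheme with the same welfare. Thus the right side of (7) also bounds $\mathrm{OPT}/\mathrm{CP}$. ∎

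### C. Consequences for Welfare Maximization

**Theorem 13.** *For every $m\ge1$, the integrality gap equals $\alpha^*$. Any rational feasible solution of the relaxation can be rounded online in polynomial time, preserving a fraction $\alpha^*-\varepsilon$ of its value.*

*Proof.* Theorem 12 gives the upper bound, since the valuations may ignore all items but one.

For the lower bound we recall the reduction of [8]. Given a feasible solution, run an $\alpha$-selectable scheme for each item. Condition on the type of a player, with valuation $v$ and demand vector $x$, and let $A\le x$ be the vector received. Denote by $x_{\le\ell}$ the vector obtained from $x$ by setting the coordinates after $\ell$ to zero, and by $e_\ell$ the $\ell$th unit vector. DR-submodularity and then concavity give
$$
v(A)\ge\sum_\ell\big[v(x_{\le\ell-1}+A_\ell e_\ell)-v(x_{\le\ell-1})\big]
\ge\sum_{\ell:\,x_\ell>0}\frac{A_\ell}{x_\ell}\big[v(x_{\le\ell})-v(x_{\le\ell-1})\big].
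$$
The brackets are nonnegative, so $\mathbb Ev(A)\ge\alpha v(x)$. Summing over players and using Corollary 7 and Proposition 8 proves both claims. ∎

In the computational model of [8], the relaxation can be solved efficiently to any prescribed accuracy. Theorem 13 therefore improves their $2/3$-approximation of the optimal online policy to $\alpha^*-\varepsilon$.

### D. The Optimal Constant versus the Earlier Bounds

Every stopping time gives a lower bound on $\beta^*$. For an upper bound we use a martingale majorant. Let $a:=0.705$, $b:=1-a=0.295$, and
$$h(x):=\frac ba\,(b-x)^++\kappa\,(0.07-x)^+,\qquad\varphi(x):=(x-1)^++h(x),$$
where $\kappa=2.94245\ldots$ is determined by
$$\frac c2\Big(1+\frac{b^3}{a}+0.07^2\kappa\Big)=b.\tag{8}$$
The variable $D_1$ has mean $1$ and density $c$ on $[0,1]$ (Proposition 18). Hence $\mathbb E(D_1-1)^+=\mathbb E(1-D_1)^+=c/2$, and (8) says that $\mathbb E\varphi(D_1)=b$.

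**Proposition 14.** *For all $d\ge0$ and $y\in(0,1]$,*
$$\mathbb E\,\varphi(d+D_1-D_y)\ge b\,(1-y).$$

The proof is given in Appendix A.

**Theorem 15.** $0.705\le\alpha^*\le0.7122$.

*Proof.* Let $T$ be a stopping time. By the strong Markov property and Proposition 14, the conditional mean of $\varphi(D_1)$ given the history up to $T$ is at least $b(1-T)$. On $\{T=0\}$ this follows from (8). Since $\varphi(x)\ge(x-1)^+$,
$$b=\mathbb E\varphi(D_1)\ge N(T)+b\,\mathbb E(1-T).$$
Thus $N(T)\le b\,\mathbb ET$, and $\beta^*\le0.295$.

Conversely, let $T=3/5$ if $D_{3/5}\le1/4$, and $T=1$ otherwise. The variable $D_{3/5}$ has density $5c/3$ on $[0,3/5]$, so $\mathbb ET=1-c/6$. For $0\le x\le1/4$, Proposition 18 gives
$$\mathbb E(x+D_1-D_{3/5}-1)^+=x-\frac6{25}+\frac35(1-x)\log\frac{5(1-x)}3.$$
Integrating this against the density and subtracting the result from $c/2$, we find
$$N(T)=c\Big(\frac{631}{960}-\frac12\log\frac53+\frac9{32}\log\frac54\Big)=0.260875\ldots$$
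Since $\mathbb ET=0.906423\ldots$, we conclude that $\beta^*>0.2878$. ∎

## IV. Conclusion

We have characterized the expected allocations that can be delivered online from a divisible supply, and shown that a reserve scheme is optimal on every instance. Under the online constraint, the worst case is a limit of Bernoulli demands of maximal size and is described by the Dickman process. This identifies both the optimal selectability and the integrality gap of the online concave relaxation as $1-\beta^*\approx0.71$. The optimality is relative to this relaxation and places no limit on algorithms guided by stronger ones. We do not know whether $\beta^*$ has a closed form.

## Appendix A: Proofs of Results in Sec. III

*Proof of Proposition 8.* It suffices to achieve $\alpha(I)-2\varepsilon$ when $1/\varepsilon$ is an integer. Let $\delta=\varepsilon/n$.

For each $\alpha\in\{0,\varepsilon,2\varepsilon,\dots,1\}$, maintain a virtual stock that starts at $\tilde R_0=1+\varepsilon$. At step $i$, apply (3) with the promise $\alpha X_i$, choosing the reserves from the law of $\tilde R_{i-1}$. Then round the stock down to a multiple of $\delta$. Reject $\alpha$ as soon as the stock is negative with positive probability.

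Until rejection, the stock takes $O(n/\varepsilon)$ values. Their probabilities are sums of products of type probabilities, and each reserve solves a piecewise linear equation. The whole computation therefore takes polynomial time in exact arithmetic.

The operation in (1) is monotone and commutes with translation of $d$, and each rounding lowers the stock by at most $\delta$. Lemma 16 and induction give
$$\mathbb E(d-\tilde R_i)^+\le W_i(d-\varepsilon+i\delta).$$
If $\alpha\le\alpha(I)$, then $\mathbb E(-\tilde R_n)^+\le W_n(0)=0$. As the stock is nonincreasing, $\alpha$ is not rejected.

Take the largest $\alpha$ that is not rejected, and give each player the virtual allocation divided by $1+\varepsilon$. This is a scheme, and its selectability is at least $(\alpha(I)-\varepsilon)/(1+\varepsilon)\ge\alpha(I)-2\varepsilon$. ∎

*Proof of Proposition 10.* 1) For fixed $T$, the expectation in (4) is nondecreasing, convex, and $1$-Lipschitz in $d$. These properties pass to the supremum. The choice $T=y$ gives $w\ge0$, and it is the only choice when $y=1$.

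2) Let $y'\le y$. Starting at $y'$, one may wait until $y$ and then follow a nearly optimal rule for the state reached. By the Lipschitz property, countably many such rules suffice. Hence
$$w(d,y')\ge\mathbb E\,w(d+D_y-D_{y'},\,y)-\beta(y-y').\tag{9}$$
Replace $d$ by $d+y'$ and apply Jensen's inequality. This gives $w(d+y',y')\ge w(d+y,y)-\beta(y-y')$, that is, $\Gamma(d,y')\ge\Gamma(d,y)$.

3) Let $T$ be admissible in (4). Let $\xi$ be the first Poisson point after $y$, with $\xi=\infty$ if there is none. By optional stopping,
$$\mathbb E[(T\wedge\xi)-y]=\mathbb E[D_{T\wedge\xi}-D_y]=\mathbb E[\xi\,1\{\xi\le T\}].$$
On $\{\xi\le T\}$, the conditional net payoff from time $\xi$ onward is at most $w(d+\xi,\xi)$. On $\{\xi>T\}$, the terminal reward is at most $(d-1)^+$. The expectation in (4) is thus at most
$$\mathbb E[\Gamma(d,\xi)\,1\{\xi\le T\}]+(d-1)^+\,\mathbb P(\xi>T).$$
By 2), we have $\Gamma(d,\xi)\le\Gamma(d,y)$ and $d-1\le d-\beta=\Gamma(d,1)\le\Gamma(d,y)$. So the last display is at most $\Gamma(d,y)^+$.

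4) The case $y'=y$ is trivial. If $\Gamma(d,y)<0$, the right side vanishes by 3). Otherwise, note that $D_y-D_{y'}$ equals zero with probability $y'/y$ and has mean $y-y'$. Its conditional mean, given that it is positive, is therefore $y$. Conditional Jensen's inequality in (9) gives
$$w(d,y')\ge\frac{y'}y\,w(d,y)+\Big(1-\frac{y'}y\Big)\big(w(d+y,y)-\beta y\big),$$
as required. ∎

*Proof of Proposition 14.* Let $Z=D_1-D_y$ and $J=\mathbb E\varphi(d+Z)-b(1-y)$. If $d>1$, then $J\ge d-y-b(1-y)\ge0$.

Assume $d\le1$, and put $s=1-d$ and $u=s/y$. With the function $g$ of Proposition 18,
$$
\begin{aligned}
J&=d-b-ay+y^2g(u)+\mathbb Eh(d+Z)\\
&=(d-b)(1-y)+y^2\big(g(u)-u\big)+\mathbb Eh(d+Z).
\end{aligned}\tag{10}
$$
Since $g(u)\ge u$, this settles the case $d\ge b$. From now on $d<b$, so $s>a$. As $\mathbb P(Z=0)=y$, we have
$$\mathbb Eh(d+Z)\ge y\,h(d)\ge\frac ba(s-a)\,y.\tag{11}$$

First suppose that $y\ge s/2$. By (10) and (11),
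$$J\ge\frac{(s-a)(y-a)}a+y^2\big(g(u)-u\big).$$
If $y\ge s$, both terms are nonnegative. Otherwise $1<u\le2$. Lemma 17 shows that the second term is at least $\frac38(s-y)^2$. The first is at least $-(s-y)^2/(4a)$, because $pq\le(p+q)^2/4$. Since $1/(4a)<3/8$, we obtain $J\ge0$.

Now suppose that $y<s/2$. Lemma 17 and (10) give
$$J\ge P(d)+(cs-a)\,y+0.114\,y^2+\mathbb Eh(d+Z),\tag{12}$$
where $P(d):=d-b+\frac c2(1-d)^2$ and we used $c/2-1/6>0.114$. In view of (11),
$$J\ge q(d,y):=P(d)+B(d)\,y+0.114\,y^2,\qquad B(d):=c(1-d)-a+h(d).$$
We have $P(0.07)>0.0178$ and $B(0.07)>-0.0887$. Since $0.0887^2<4\cdot0.114\cdot0.0178$,
$$0.0178+B(0.07)\,y+0.114\,y^2>0\qquad\text{for all }y\ge0.\tag{13}$$
There are three ranges of $d$.

*Range $0.07\le d<b$.* For $t\in(0.07,d)$, we have $2y<1-t<0.93$, and so
$$\frac{\partial q}{\partial t}(t,y)=1-c(1-t)-\Big(c+\frac ba\Big)y\ge1-\frac{0.93}2\Big(3c+\frac ba\Big)>0.02.$$
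Hence $q(d,y)\ge q(0.07,y)>0$ by (13).

*Range $0.04\le d\le0.07$.* The function $P$ is convex and $P'(0.07)<0.48$. Therefore
$$q(d,y)\ge0.0178-0.48\,(0.07-d)+B(d)\,y+0.114\,y^2.$$
The right side is affine in $d$ on this range. It is positive at $d=0.07$ by (13). It is also positive at $d=0.04$, where the constant term is $0.0034$ and $B(0.04)>0.028$.

*Range $0\le d\le0.04$.* Applying part 3) of Lemma 17 to each of the two terms of $h$ gives
$$\mathbb Eh(d+Z)\ge c\int_d^1h(x)\,dx+c\,y\,h(d).$$
We substitute this into (12). Equation (8) reads $c/2+c\int_0^1h=b$, and $h(0)=0.32941\ldots$. The constant term is thus
$$P(d)+c\int_d^1h=(1-c)d+\frac c2d^2-c\int_0^dh\ \ge\ \big(1-c-c\,h(0)\big)d\ \ge\ 0.25\,d.$$
The coefficient of $y$ is
$$c(1-d)-a+c\,h(d)\ge0.0414-2.45\,d\ge-1.5\,d.$$
Hence $J\ge0.25\,d-1.5\,dy+0.114\,y^2$. The discriminant $2.25\,d^2-0.114\,d$ is nonpositive for $d\le0.04$, so $J\ge0$. ∎

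## Appendix B: Key Lemmas

**Lemma 16.** *Let $R$ be a real random variable with finite support, let $W(d)=\mathbb E(d-R)^+$, and let $0\le q\le x$. There is a $\theta\in\mathbb R$ such that $A=x\wedge(R-\theta)^+$ has mean $q$. For this $\theta$ and all $d\in\mathbb R$,*
$$\mathbb E\big(d-(R-A)\big)^+=\max\{W(d),\ W(d+x)-(x-q)\}.$$

*Proof.* The mean of $A$ is continuous in $\theta$. It equals $x$ for sufficiently small $\theta$ and $0$ for sufficiently large $\theta$, so a suitable $\theta$ exists.

Since $x-A=(\theta+x-R)^+-(\theta-R)^+$, we have $W(\theta+x)-W(\theta)=x-q$. By convexity, $W(d+x)-W(d)$ is nondecreasing in $d$. The maximum therefore equals its first term for $d\le\theta$ and its second term for $d\ge\theta$.

Let $d\le\theta$. Either $A=0$, or both $R$ and $R-A$ are at least $\theta$. In both cases $(d-R+A)^+=(d-R)^+$.

Let $d\ge\theta$. Either $A=x$, or $R-x<R-A\le\theta\le d$. In both cases $(d-R+A)^+=(d+x-R)^+-(x-A)$.

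Taking expectations proves the formula. ∎

**Lemma 17.** *The function $g$ of Proposition 18 satisfies:*

1. $g(u)\ge u+\frac38(u-1)^2$ *for* $1\le u\le2$.
2. $g(u)\ge\frac c2(u+1)^2-\frac16$ *for* $u\ge1$.
3. $g(u)\ge\frac c2u^2+cu$ *for* $u\ge0$.

*Proof.* 1) On $(1,2]$, the second derivative $g''(u)=1/u$ is decreasing, and $g(1)=g'(1)=1$. Hence $(g(u)-u)/(u-1)^2$ is decreasing. Its value at $2$ is $2\log2-1>3/8$.

2) Since $g''\ge1/2$ on $(1,\infty)$, Taylor expansions at $1$ and at $2$ give
$$g(u)\ge\frac{(u+1)^2}4\qquad\text{and}\qquad g(u)\ge\frac{u^2}4+u\log2\qquad(u\ge1).$$
The first bound suffices on $[1,1.3]$, because $(c/2-1/4)\cdot2.3^2<1/6$. The second bound minus the claimed one is concave and exceeds $0.004$ at both $1.3$ and $3$. This covers $[1.3,3]$.

Let $u\ge3$ and $y=1/(u+1)$. Condition on $D_y$ in the identity $\mathbb E(1-D_1)^+=c/2$. By (15) and scaling,
$$\mathbb Eg(V)=\frac c2(u+1)^2,\qquad V:=u+1-D_1.\tag{14}$$
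The variable $V$ has mean $u$ and variance $1/2$.

By Proposition 18, the measure $g''$ is at most the sum of $\frac47dx$, a unit atom at $0$, and a measure of mass less than $1/7$ on $[1,7/4]$. Taylor's formula then gives, for every real $v$,
$$g(v)\le g(u)+g'(u)(v-u)+\frac27(v-u)^2+(-v)^++\frac17\Big(\frac74-v\Big)^+.$$
Substitute $v=V$ and use (14). Since $u\ge3$,
$$\frac c2(u+1)^2-g(u)\le\frac17+\mathbb E(D_1-4)^++\frac17\,\mathbb E\Big(D_1-\frac94\Big)^+.$$
Finally, $x^+\le e^{2x-1}/2$ and $\mathbb Ee^{2D_1}<e^{3.7}$. The right side is therefore less than $\frac17+\frac12e^{-5.3}+\frac1{14}e^{-1.8}<0.158<\frac16$.

3) For $u\le1$, use $g(u)=u$ and $3c/2<1$. For $u\ge1$, use 2) and $c/2>1/6$. ∎

## Appendix C: Facts about the Dickman Process

The following facts are classical or elementary; see [14] for background.

**Proposition 18.**

1. *The process $D$ has independent increments, $\mathbb ED_y=y$, and $\mathbb P(D_y=D_{y'})=y'/y$ for $0\le y'\le y$ with $y>0$. The variable $D_y$ has the law of $yD_1$. Also, $\operatorname{Var}D_1=1/2$ and $\log\mathbb Ee^{2D_1}=\sum_{k\ge1}2^k/(k\cdot k!)<3.7$.*

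2. *The variable $D_1$ has a density, which equals $c$ on $[0,1]$.*

3. *Let $\omega$ be Buchstab's function, defined by $\omega(x)=0$ for $x<1$ and $x\omega(x)=1+\int_0^{x-1}\omega$ for $x\ge1$. Let*
$$g(u):=u^++\int_1^\infty(u-x)^+\omega(x)\,dx.$$
*Then*
$$\mathbb E\big(s-(D_1-D_y)\big)^+=y^2g(s/y)\qquad\text{for }s\le1,\ 0<y\le1.\tag{15}$$
*In particular, $g(u)=u$ on $[0,1]$ and $g(u)=1+u\log u$ on $[1,2]$.*

4. *We have $\omega\ge1/2$ on $[1,\infty)$, $\omega\le4/7$ on $[7/4,\infty)$, and $\int_1^{7/4}(\omega-4/7)\,dx<1/7$.*

*Proof.* 1) These statements follow from Campbell's formula and the scale invariance of $dx/x$.

2) The density of $D_1$ is $e^{-\gamma}\rho$, where Dickman's function $\rho$ equals $1$ on $[0,1]$ [14, Ch. 4].

3) Let $\mu$ be the measure $dx/x$ on $(1,\infty)$, and let $\nu=\sum_{k\ge0}\mu^{*k}/k!$. The variable $D_1-D_y$ is compound Poisson with total rate $\log(1/y)$. Points larger than $1$ cannot contribute to a sum that is at most $1$. Hence the law of $(D_1-D_y)/y$ coincides with $y\nu$ on $[0,1/y]$.

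Multiplication by $x$ is a derivation for convolution, so $x\nu=(x\mu)*\nu$. This identifies $\nu$ as $\delta_0+\omega(x)\,dx$ and proves (15). The explicit expressions follow from $\omega(x)=1/x$ on $[1,2]$.

4) The bounds on $\omega$ are clear for $x\le2$, and the integral equals $\log(7/4)-3/7<1/7$. For $x>2$, induction over unit intervals gives
$$\frac x2=1+\frac{x-2}2\le x\,\omega(x)\le1+\frac47(x-2)+\frac17=\frac{4x}7.\qquad∎$$
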